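# A short proof that graphs with four edge-disjoint spanning trees are $\mathbb Z_3$-connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lai and Li proved that every graph with four edge-disjoint spanning trees is $\mathbb Z_3$-connected. We give a short, self-contained proof. It consists of a standard reduction to a polynomial and one lemma, proved by treating the edges one at a time. The same lemma gives their stronger technical theorem, and also Yu's theorem that any four bases of $\mathbb F_3^n$ form an additive basis.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Let $\beta:V(G)\to\mathbb Z_3$ have sum zero. A *$\beta$-orientation* of $G$ is an orientation in which outdegree minus indegree equals $\beta(v)$ modulo 3 at every vertex $v$. The graph is *$\mathbb Z_3$-connected* if it has a $\beta$-orientation for every such $\beta$.

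Han, Lai and Li [2, Theorems 1.7 and 1.9] proved the following main theorem and a technical strengthening of it.

**Theorem 1.** *Every graph with four edge-disjoint spanning trees is $\mathbb Z_3$-connected.*

**Theorem 2.**

(i) *If $G$ is bridgeless, and adding at most three edges to $G$ gives a graph with four edge-disjoint spanning trees, then $G$ is $\mathbb Z_3$-connected.*

(ii) *Let $G$ have four edge-disjoint spanning trees, and let $v$ be a vertex of degree at most 7 such that $G-v$ is 2-edge-connected. For every zero-sum $\beta$, every orientation of the edges at $v$ that satisfies the condition at $v$ extends to a $\beta$-orientation of $G$.*

### Known proofs

I know of three routes to Theorem 1.

1. Han, Lai and Li reduce a minimal counterexample to the extension theorem of Lovász, Thomassen, Wu and Zhang [4], which refines Thomassen's method [7]. Most of the difficulty lies in that theorem.

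2. Yu [8] proved that the union of four bases of $\mathbb F_3^n$ is an additive basis, which implies Theorem 1. His proof passes to an infinite field, constructs generic subspaces, and establishes two statements about annihilators by an interlocking double induction. By his count, it uses the induction hypothesis six times and needs seven checks of degree against support.

3. Jafari [3] proved the strongest known result: three trees suffice, and more generally $q$ trees suffice to prescribe outdegrees modulo $q$. He uses an approximation lemma based on work of Alon, Bucić and Davies. Naserasr [5] gave a direct graph-theoretic proof of the approximation step. In that form, the proof finds edge weights by a variational argument, derives the electrical identities for weighted spanning trees, minimizes an energy, and passes to a limit. The resulting fractional orientation is then rounded. With four trees the limit can be skipped, but the other four steps remain.

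### What is new

The new contribution is Lemma 4 and the resulting proofs of Theorems 1 and 2. The whole proof of Theorem 1 is Section 2, and it assumes only elementary algebra over $\mathbb F_3$. It needs no splitting-off or analysis of small cuts, no generic choices, and no optimization or rounding. The four trees enter only through the one-line count (1). The argument does not recover Jafari's bound of three trees.

Three ingredients are borrowed. Lemma 3 is the standard polynomial reduction, as in Alon, Linial and Meshulam [1]. The plan of showing that $u_1^2\cdots u_n^2$ is nonzero modulo squares, by studying annihilators in low degree, is Yu's. The operator $d$ comes from the standard resolution over a truncated polynomial ring [6].

The new step is to trade a relation $x_e^2=0$ for the two relations $x_e^3=0$ and $x_e=0$. When no square relations remain, the problem is easy, because in characteristic 3 the ideal of cubes is unchanged by a linear change of variables.

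## 2. Proof of Theorem 1

Let $G$ have vertices $0,1,\dots,n$ and edge set $E$, and fix a reference orientation. Work over $\mathbb F_3$, with one variable $x_e$ for each edge. Put
$$
u_i=\sum_{e\text{ leaves }i}x_e-\sum_{e\text{ enters }i}x_e\quad(1\le i\le n),
\qquad P=u_1^2u_2^2\cdots u_n^2 .
$$

**Lemma 3.** *If some squarefree monomial has a nonzero coefficient in $P$, then $G$ is $\mathbb Z_3$-connected.*

*Proof.* Encode an orientation by $s\in\{1,-1\}^E$, with $s_e=-1$ on the reversed edges. It is a $\beta$-orientation exactly when $u_i(s)=\beta(i)$ for $1\le i\le n$, since the condition at vertex 0 follows by summing. This holds exactly when
$$Q=\prod_{i=1}^n\big((u_i-\beta(i))^2-1\big)$$
is nonzero at $s$.

Replace $x_e^2$ by 1 in $Q$ until the polynomial is multilinear. This preserves its values on $\{1,-1\}^E$. Since $Q$ is $P$ plus terms of lower degree, the squarefree monomials of $P$ survive. A nonzero multilinear polynomial cannot vanish on all of $\{1,-1\}^E$. ∎

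For $F\subseteq E$, let $r(F)$ be the rank of the forms $u_1,\dots,u_n$ after the variables outside $F$ are set to zero. This is the rank of the incidence matrix of $F$, which is the size of a largest forest in $F$. A spanning tree therefore has at least $n-r(F)$ edges outside $F$. So if $G$ has four edge-disjoint spanning trees, every $F$ satisfies
$$
|E\setminus F|\ \ge\ 4n-4r(F). \tag{1}
$$

### The operator $d$

For $\mu:E\to\{1,2,3\}$, let
$$R_\mu=\mathbb F_3[x_e:e\in E]\,\big/\,\big(x_e^{\mu(e)}:e\in E\big).$$
Cubing is additive in characteristic 3, so $u_i^3=0$ in $R_\mu$.

Adjoin variables $t_1,\dots,t_n$ that commute with $R_\mu$ and satisfy $t_it_j=-t_jt_i$ for $i\ne j$. This gives a free $R_\mu$-module $C_\mu$ with basis $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$, where $\alpha\in\mathbb Z_{\ge0}^n$. Define $R_\mu$-linear maps by
$$
d_i(t^\alpha)=\begin{cases}u_i\,t_it^\alpha&\text{if }\alpha_i\text{ is even},\\ u_i^2\,t_it^\alpha&\text{if }\alpha_i\text{ is odd},\end{cases}
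\qquad d=d_1+\dots+d_n .
$$
We have $d_i^2=0$ because $u_i^3=0$, and $d_id_j=-d_jd_i$ for $i\neq j$. Hence $d^2=0$. Call $z$ *closed* if $dz=0$, and *exact* if $z=dy$ for some $y$.

For homogeneous $g\in R_\mu$, define the *weight* of the term $gt^\alpha$ to be
$$2\deg g+\#\{i:\alpha_i\text{ is odd}\}.$$
An element has weight $w$ if all its nonzero terms do. The map $d$ raises weight by exactly 3: the change is $2+1$ in the even case and $4-1$ in the odd case. In particular, an exact element of weight $w$ equals $dy$ for some $y$ of weight $w-3$.

### The main lemma

**Lemma 4.** *Suppose that (1) holds for every $F\supseteq\mu^{-1}(3)$. Then every closed $z\in C_\mu$ of weight $w<4n-|\mu^{-1}(1)|$ is exact.*

*Proof.* We use induction on the number of edges $e$ with $\mu(e)=2$.

**Base case: there are no such edges.** Let $F=\mu^{-1}(3)$ and $r=r(F)$. Then (1) gives $w<4r$.

Renumber so that $u_1,\dots,u_r$ are linearly independent in $R_\mu$, and extend them to a basis of its linear forms. Since cubing is additive, $R_\mu$ is the polynomial ring in these new variables modulo their cubes. In these variables, for $j\le r$ and $a\in\{1,2\}$,
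$$
u_j^ag=0\quad\Longrightarrow\quad u_j^{3-a}\text{ divides every monomial of }g. \tag{2}
$$

Suppose $z\ne0$, and let $gt^\alpha$ be its term with lexicographically largest $\alpha$. Let $i$ be the first index with $\alpha_i>0$, taking $i=n+1$ if $\alpha=0$. Then
$$d_j(gt^\alpha)=0\qquad\text{for all }j\le \min(i,n).$$
Indeed, $dz=0$, and no other term of $z$ contributes to the coefficient of $t_jt^\alpha$ in $dz$. The exponent of such a term would come from $\alpha$ by raising $\alpha_j$ and lowering a later entry, so it would be larger than $\alpha$.

In particular, $u_jg=0$ for $j<i$. If $i>r$, then (2) shows that $u_1^2\cdots u_r^2$ divides $g$, contradicting $w<4r$. So $i\le r$. We also have $u_i^ag=0$, where $a=1$ if $\alpha_i$ is even and $a=2$ if it is odd. By (2),
$$g=u_1^2\cdots u_{i-1}^2\,u_i^{3-a}\,h$$
for some homogeneous $h$.

Write $t^\alpha=t_it^\gamma$ and put $y=u_1^2\cdots u_{i-1}^2\,h\,t^\gamma$. Then $d_jy=0$ for $j<i$, and $d_iy=gt^\alpha$. For $j>i$, the exponent of $d_jy$ is smaller than $\alpha$. Thus $z-dy$ is closed, has weight $w$, and involves only exponents smaller than $\alpha$. The lexicographic order is a well-order, so repeating this step reduces $z$ to zero. Hence $z$ is exact.

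**Inductive step.** Choose $e$ with $\mu(e)=2$ and write $x=x_e$. Let $C$ be the module obtained by changing $\mu(e)$ to 3. Then $C_\mu=C/x^2C$, and changing $\mu(e)$ to 1 gives $C/xC$. By induction, the lemma holds for $C$ and for $C/xC$. Note that an element of $C$ is killed by $x^2$ exactly when it lies in $xC$.

Lift $z$ to an element of $C$ of weight $w$, still called $z$. It is closed modulo $x^2$, so
$$dz=x^2z'$$
for some $z'$ of weight $w+3-4=w-1$. Since $x^2\,dz'=d^2z=0$, the element $z'$ is closed in $C/xC$.

Both the weight and the bound in the lemma have dropped by one. So $z'\equiv dy\pmod{xC}$ for some $y$ of weight $w-4$. In $C$ we now have
$$d(z-x^2y)=x^2(z'-dy)=0 .$$
By the lemma for $C$, the element $z-x^2y$ is exact. Reducing modulo $x^2$ shows that $z$ is exact in $C_\mu$. ∎

**Corollary 5.** *Suppose that (1) holds for every $F\supseteq\mu^{-1}(3)$.*

(a) *If $f\in R_\mu$ is nonzero and homogeneous, and $u_if=0$ for all $i$, then $2\deg f\ge4n-|\mu^{-1}(1)|$.*

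(b) *If $\mu$ never takes the value 1, then $P\neq0$ in $R_\mu$.*

*Proof.* (a) The element $f$ is closed. It is not exact, because every term in the image of $d$ contains some $t_i$. Apply Lemma 4.

(b) Among the products $u_1^{k_1}\cdots u_n^{k_n}$ that are nonzero in $R_\mu$, choose one of largest degree. Every $k_i$ is at most 2, and every $u_i$ kills the product. By (a), its degree is at least $2n$, so it is $P$. ∎

**Proof of Theorem 1.** Inequality (1) holds for every $F$. Corollary 5(b), with $\mu(e)=2$ for all $e$, says that $P$ contains a squarefree monomial. Apply Lemma 3. ∎

## 3. Proof of Theorem 2

**(i)** We use induction on $|V(G)|$. The case of one vertex is trivial.

It is enough to find a $\mathbb Z_3$-connected subgraph $H$ with at least two vertices. Indeed, contracting $H$ and deleting loops preserves both hypotheses, so $G/H$ is $\mathbb Z_3$-connected by induction. Given $\beta$, orient $G/H$ according to the induced function, and orient the remaining edges outside $H$ arbitrarily. The demands left on $V(H)$ sum to zero, so an orientation of $H$ meets them.

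Two parallel edges form such a subgraph, so assume that $G$ is simple. It has at least $4(|V(G)|-1)-3\ge 1$ edges and no bridge, so it has at least three vertices.

Choose a minimal subgraph $H$ with $|V(H)|\ge3$ and $|E(H)|\ge4(|V(H)|-1)-3$. Apply the notation of Section 2 to $H$, so that $|V(H)|=n+1$ and $|E|=4n-3$. Every subgraph of $H$ with $k+1\ge2$ vertices has at most $4k-3$ edges. This follows from simplicity if $k=1$, and from minimality if $k\ge2$. Summing over components gives $|F|\le4r(F)-3$ for every nonempty $F\subseteq E$. Thus (1) holds for every nonempty $F$, and Corollary 5 applies to every $\mu$ that takes the value 3.

Suppose that $P$ has no squarefree monomial, and choose distinct edges $e,e'$. Let $\mu$ be 3 on $e$ and 2 elsewhere. In $R_\mu$, the element $P$ is nonzero by Corollary 5(b), but it vanishes modulo $x_e^2$. Hence
$$P=x_e^2\,g\quad\text{in }R_\mu,$$
where $g$ is a nonzero multilinear form of degree $2n-2$ that does not involve $x_e$. Since $u_iP=0$, each $u_ig$ vanishes modulo $x_e$ and the squares of the other variables.

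Now let $\nu$ be 1 on $e$, 3 on $e'$, and 2 elsewhere. In $R_\nu$, the element $x_{e'}g$ is nonzero and is killed by every $u_i$. Corollary 5(a) gives $2(2n-1)\ge4n-1$, which is false. So $P$ has a squarefree monomial, and $H$ is $\mathbb Z_3$-connected by Lemma 3.

**(ii)** Let $T_1,\dots,T_4$ be the trees. Each $T_j-v$ can be reconnected with $\deg_{T_j}(v)-1$ new edges, so at most $7-4=3$ edges are needed in total. By (i), $G-v$ is $\mathbb Z_3$-connected. After the edges at $v$ are oriented as prescribed, the remaining demands on $G-v$ sum to zero and can therefore be met. ∎

## 4. Remarks

**Additive bases.** Section 2 applies to any vectors $b_e\in\mathbb F_3^n$, with $u_i=\sum_e(b_e)_i\,x_e$. Four disjoint bases give (1), so every vector has the form $\sum_e s_eb_e$ with $s_e=\pm1$. Substituting $s_e=2\varepsilon_e-1$ with $\varepsilon_e\in\{0,1\}$ shows that every vector is a subset sum of the $b_e$. This is Yu's theorem [8].

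**Where the number four comes from.** In homological terms, $(C_\mu,d)$ computes $\operatorname{Ext}_A(\mathbb F_3,R_\mu)$, where $A=\mathbb F_3[U_1,\dots,U_n]/(U_1^3,\dots,U_n^3)$ and $U_i$ acts as $u_i$. The inductive step is the long exact sequence of
$$0\to C/xC\xrightarrow{\ x^2\ }C\to C/x^2C\to0.$$
It shows that each deleted edge is worth one unit of weight, while the base case shows that each unit of rank is worth four.
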